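\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Weighted BDG inequalities with jumps]{Weighted Burkholder--Davis--Gundy inequalities with jumps.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weights $w$ for which the Burkholder--Davis--Gundy inequalities hold in $L^p(w)$. The filtration is arbitrary, time is continuous, the martingales may jump and $0<p<\infty$. The answer consists of the Fujii--Wilson $A_\infty$ condition and a condition on the jumps, which may be violated on a sparse set of predictable times. In particular, Davis's inequality holds in $L^1(w)$ if and only if $w\in A_\infty$ and $w_{t-}\leqslant Kw_t$ outside such a set. This settles for discontinuous martingales a problem that was solved for continuous ones in the late 1970s. For $w=1$ we obtain a description of all filtrations in which the inequalities survive below $p=1$.
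\end{abstract}

\maketitle

\section{Introduction}

Fix a filtered probability space satisfying the usual conditions and let $X$ be a c\`adl\`ag local martingale starting at $0$. The inequalities of Burkholder, Davis and Gundy compare its maximal function $X^*=\sup_t|X_t|$ with its square function $S(X)=[X,X]_\infty^{1/2}$. Given a weight $w$ and $0<p<\infty$, we ask when
\begin{equation}\label{BDG}
C^{-1}\|S(X)\|_{L^p(w)}\leqslant\|X^*\|_{L^p(w)}\leqslant C\|S(X)\|_{L^p(w)}
\quad\text{for all }X.
\end{equation}
The process $X$ is a local martingale for the original probability $\Pb$, while the norms are computed under $\Pb_w=w\Pb$.

\medskip

We give a necessary and sufficient condition. Let $w_t=\E(w\,|\,\F_t)$. The first half of the condition does not depend on $p$. It is the Fujii--Wilson form of $A_\infty$,
\[
\E\Big(\sup_{t\geqslant\tau}w_t\,\Big|\,\F_\tau\Big)\leqslant Cw_\tau\quad\text{for all stopping times }\tau .
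\]
The second half concerns the jumps. For $p\geqslant1$ it limits the downward jumps of $w$, that is, the large values of $w_{t-}/w_t$. It need not hold at all times. One may discard a predictable set $D$ of times, as long as $D$ is sparse in the sense that
\[
\E_w\big(\#\{t>\tau:t\in D\}\,\big|\,\F_\tau\big)\leqslant C\quad\text{for all stopping times }\tau .
\]
For $p=1$ the result reads
\[
\eqref{BDG}\text{ holds}\iff w\in A_\infty\text{ and }w_{t-}\leqslant Kw_t\text{ outside a sparse predictable set.}
\]
For $p>1$ the uniform bound becomes a Carleson condition on the powers $(w_{t-}/w_t)^{p'}$. For $p<1$ it becomes a comparison between the conditional probabilities $\Pb(\,\cdot\,|\,\F_{t-})^p$ and $\Pb_w(\,\cdot\,|\,\F_{t-})$.

\medskip

The main work is the necessity, which rests on one stopping time argument. Suppose that between any two consecutive times of a sequence we can find a martingale that gains a fixed amount at small cost. After $n$ steps the gains add up to a multiple of $n$, whereas the square function is of order $\sqrt n$. So the $n$-th time must often be infinite, and restarting the argument there shows that the sequence is sparse under $\Pb_w$. Four choices of the sequence produce all the conditions.

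\medskip

The problem has a long history. Without weights, \eqref{BDG} holds for $p\geqslant1$, the endpoint being due to Davis \cite{Dav}. It can fail for $p<1$ by an example of Marcinkiewicz--Zygmund \cite{MZ}. Burkholder--Gundy \cite{BG} proved it for all $p>0$ under regularity assumptions. Gundy--Wheeden \cite{GW} treated dyadic martingales and $A_\infty$ weights. The form of $A_\infty$ used here goes back to Fujii \cite{Fuj} and Wilson \cite{Wil}; for its continuous time version see also Gon\c{c}alves--Lorist \cite{GL}.

When all martingales are continuous, the weighted Davis inequality holds exactly when the stochastic logarithm of $w$ is in BMO, which is a form of $A_\infty$. We refer to Sekiguchi \cite{Sek}, Bonami--L\'epingle \cite{BL} and the monograph of Kazamaki \cite{Kaz}. In the presence of jumps, the results of that period combine a hypothesis of $A_\infty$ type with a uniform bound on the relative jumps of $w$, see \cite{BL} and Dol\'eans-Dade--Meyer \cite{DDM}.

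\medskip

Later work has gone in two directions. One keeps the filtration regular and improves the constants, as in Brzozowski--Os\c{e}kowski \cite{BO} and Conde-Alonso--Lorist--Rey \cite{CLR}. The other allows any filtration and assumes $w\in A_p$. For $p>1$ this includes the sharp estimates of Thiele--Treil--Volberg \cite{TTV}, Lacey \cite{Lac} and Domelevo--Petermichl \cite{DP}. For $p=1$ see Os\c{e}kowski \cite{Ose} and Wollgast--Zorin-Kranich \cite{WZK}.

Closest to our question is the paper of Domelevo, Ivanisvili, Petermichl, Treil and Volberg \cite{DIPTV}. They show that $A_\infty$ does not imply $\|X_\infty\|_{L^2(w)}\lesssim\|S(X)\|_{L^2(w)}$. For discrete atomic filtrations they also reduce this $L^2$ estimate to a Carleson type test over Haar functions. Since $A_\infty$ is not sufficient and $A_p$ is not necessary, the right condition lies strictly in between. To our knowledge it had not been identified, and in the Hardy space range $0<p\leqslant1$ no characterization was available for general filtrations.

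\medskip

To summarise, we characterize \eqref{BDG} for every filtration and every $0<p<\infty$. We show that the upper inequality alone already implies the lower one, and that the same weights govern the maximal inequality for martingale transforms. If the filtration carries a Brownian motion, the lower inequality alone is equivalent to them as well. Without such an assumption it can be strictly weaker, and we do not characterize it in that case. We make no attempt to optimize constants.

The proof of sufficiency follows the classical route through good-$\lambda$ inequalities \cite{BG,Bur} and the decomposition of Davis \cite{Dav}, taken in the weighted setting in \cite{BL,Sek}. Sparse sequences of stopping times in continuous time were introduced in \cite{DP}. Our test martingales with a rare jump are relatives of the examples in \cite{MZ,DIPTV}.

\section{Definitions and Main Results}

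Let $(\Omega,\F,(\F_t)_{t\geqslant0},\Pb)$ satisfy the usual conditions, with $\F=\F_\infty$. Local martingales and compensators refer to $\Pb$ unless we say otherwise. All local martingales $X$ in our inequalities are c\`adl\`ag with $X_0=0$. We write $[X]$ for $[X,X]$, $X^\sigma$ for $X$ stopped at $\sigma$, and $X^*_t=\sup_{s\leqslant t}|X_s|$. An increasing process is adapted, c\`adl\`ag, non-decreasing and zero at time $0$. For the general theory of processes we refer to \cite{DM} and \cite[Chapter I]{JS}.

A weight is a random variable $w>0$ with $\E w=1$. We set $\Pb_w=w\Pb$, denote its expectation by $\E_w$, and put
\[
w_t=\E(w\,|\,\F_t),\qquad y_t=\frac{w_{t-}}{w_t}.
\]
The paths of $w$ are bounded away from $0$ and converge at infinity. Hence each of them has finitely many jumps with $y>2$. For $p>1$ we write $p'=p/(p-1)$.

\begin{definition}
We say that $w\in A_\infty$ if
\[
[w]_{A_\infty}=\sup_\tau\Big\|\frac1{w_\tau}\E\Big(\sup_{\tau\leqslant t\leqslant\infty}w_t\,\Big|\,\F_\tau\Big)\Big\|_\infty<\infty,
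\]
the supremum being taken over all stopping times.
\end{definition}

\begin{definition}
An increasing process $A$ is Carleson if there is a constant $c$ with $\E_w(A_\infty-A_\tau\,|\,\F_\tau)\leqslant c$ for all stopping times $\tau$. A predictable set $D\subset(0,\infty)\times\Omega$ is sparse if its counting process $N^D_t=\#\{s\leqslant t:s\in D\}$ is Carleson.
\end{definition}

A sparse set has almost surely finitely many points, and its successive points are predictable times.

\begin{definition}\label{DefJ}
The weight satisfies the jump condition $(J_p)$ if there are $K\geqslant1$ and a sparse predictable set $D$ with the following property.
\begin{enumerate}[\upshape(1)]
\item If $p>1$, the process
\[
\Gamma_t=\sum_{s\leqslant t,\ s\notin D}y_s^{p'}\chi_{\{y_s>K\}}
\]
is Carleson.
\item If $p=1$, almost surely $y_t\leqslant K$ for all $t\notin D$.
\item If $p<1$, every totally inaccessible time is almost surely infinite, and for every predictable time $T>0$ and every $E\in\F_T$,
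\[
\Pb(E\,|\,\F_{T-})^p\leqslant K\,\Pb_w(E\,|\,\F_{T-})\quad\text{on }\{T<\infty,\ T\notin D\}.
\]
\end{enumerate}
\end{definition}

If all martingales are continuous, then $(J_p)$ holds for every weight and every $p$. We can now state our results.

\begin{theorem}\label{ThmMain}
Let $0<p<\infty$ and let $w$ be a weight. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item There is $C$ such that $\|X^*\|_{L^p(w)}\leqslant C\|S(X)\|_{L^p(w)}$ for all real local martingales $X$.
\item There is $C$ such that $\|Y^*\|_{L^p(w)}\leqslant C\|X^*\|_{L^p(w)}$ for all real local martingales $X$ and all $Y=\int h\,\dd X$ with $h$ predictable and $|h|=1$.
\item There is $C$ such that \eqref{BDG} holds for all local martingales with values in a separable Hilbert space.
\item $w\in A_\infty$ and $w$ satisfies $(J_p)$.
\end{enumerate}
The constants in each statement can be bounded in terms of $p$ and the constants in any other.
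\end{theorem}

By (iii), the estimate in (ii) then extends to every $Y$ that is differentially subordinate to $X$.

\begin{theorem}\label{ThmLower}
Suppose that there exists an $(\F_t)$-Brownian motion. Then the statements of Theorem \ref{ThmMain} are also equivalent to the following one.
\begin{enumerate}[\upshape(i)]
\setcounter{enumi}{4}
\item There is $C$ such that $\|S(X)\|_{L^p(w)}\leqslant C\|X^*\|_{L^p(w)}$ for all real local martingales $X$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{CorExtra}
If \eqref{BDG} holds for some $p>0$, then it holds for the same weight and all larger exponents.
\end{corollary}

The case $w=1$ gives a converse to the regularity theorem of Burkholder--Gundy.

\begin{corollary}\label{CorReg}
Let $w=1$ and $0<p<1$. Then \eqref{BDG} holds if and only if the filtration has the following two properties, which do not involve $p$.
\begin{enumerate}[\upshape(1)]
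\item Every totally inaccessible time is almost surely infinite.
\item There are $\delta>0$ and a sparse predictable set $D$ such that, for all predictable times $T>0$ and all $E\in\F_T$,
\[
\Pb(E\,|\,\F_{T-})\in\{0\}\cup[\delta,1]\quad\text{on }\{T<\infty,\ T\notin D\}.
\]
\end{enumerate}
\end{corollary}

Clearly (iii) implies (i), (ii) and (v). In Sections \ref{SecLadder} and \ref{SecNec} we deduce (iv) from (i), from (ii), and from (v) in the presence of a Brownian motion. In Section \ref{SecSuff} we deduce (iii) from (iv).

\medskip

We use three formulas for the change of measure. Let $\xi\geqslant0$ be $\F_\sigma$-measurable. Then
\begin{align}
\E_w(\xi\,|\,\F_\tau)&=w_\tau^{-1}\E(\xi w_\sigma\,|\,\F_\tau)&&\text{if }\tau\leqslant\sigma,\label{Bayes}\\
\E(\xi\,|\,\F_{\sigma-})&=\E_w(\xi y_\sigma\,|\,\F_{\sigma-})&&\text{on }\{\sigma<\infty\},\text{ if $\sigma$ is predictable.}\label{BayesPred}
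\end{align}
If $V$ is a locally integrable increasing process with compensator $\tilde V$, and $H\geqslant0$ is predictable, then
\begin{equation}\label{Comp}
\E_w\int H\,\dd\tilde V=\E\int Hw_-\,\dd\tilde V=\E\int Hw_-\,\dd V=\E_w\int Hy\,\dd V .
\end{equation}
The first and last equalities come from the predictable and the optional projection of $w$.

\section{Sparse Ladders}\label{SecLadder}

In this section and the next we assume that one of (i), (ii), (v) holds with constant $C_0$. In case (v) we also assume that there is a Brownian motion. Put $q=\max\{1,p/2\}$. We say that a process lives on $(\sigma,\sigma']$ if it vanishes on $[0,\sigma]$ and is constant on $[\sigma',\infty)$.

\begin{definition}
Let $\kappa\geqslant1$. A $\kappa$-ladder of length $n$ consists of stopping times $\sigma_0\leqslant\dots\leqslant\sigma_n$, with $\sigma_{i-1}<\sigma_i$ on $\{\sigma_{i-1}<\infty\}$, and real local martingales $X^i=U^i-V^i$ for $1\leqslant i\leqslant n$. Here $U^i$ and $V^i$ live on $(\sigma_{i-1},\sigma_i]$, the process $V^i$ is increasing, and
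\begin{enumerate}[\upshape(L1)]
\item $|U^i|\leqslant2$ everywhere and $U^i_{\sigma_i}\geqslant\frac12$ on $\{\sigma_i<\infty\}$;
\item $\E_w([U^i]_\infty^q\,|\,\F_{\sigma_0})\leqslant\kappa$;
\item $\E_w(V^p\,|\,\F_{\sigma_0})\leqslant1$, where $V=\sum_{i=1}^nV^i_\infty$.
\end{enumerate}
\end{definition}

One may think of $U^i$ as the gain on the $i$-th step and of $V^i$ as its cost.

\begin{proposition}\label{PropLadder}
There is $n=n(p,C_0,\kappa)$ such that every $\kappa$-ladder of length $n$ satisfies
\[
\Pb_w(\sigma_n<\infty\,|\,\F_{\sigma_0})\leqslant\tfrac12 .
\]
\end{proposition}

We use this as follows. Let $(\sigma_j)_{j\geqslant0}$ be a sequence in which any $n+1$ consecutive terms are the times of a $\kappa$-ladder. Then $(\sigma_{kn})_{k\geqslant0}$ is sparse under $\Pb_w$ in the sense of \cite{DP}. Thus $\Pb_w(\sigma_{kn}<\infty\,|\,\F_{\sigma_0})\leqslant2^{-k}$ and
\begin{equation}\label{Sum}
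\sum_{j\geqslant0}\Pb_w(\sigma_j<\infty\,|\,\F_{\sigma_0})\leqslant2n .
\end{equation}

We turn to the proof of the proposition. Implicit constants depend only on $p$, $C_0$ and $\kappa$. Fix $E\in\F_{\sigma_0}$ with $E\subset\{\sigma_0<\infty\}$. Multiply all processes by $\chi_E$ and set all $\sigma_i=\infty$ outside $E$. With $\Omega_n=\{\sigma_n<\infty\}$, we must show that $\Pb_w(\Omega_n)\leqslant\frac12\Pb_w(E)$ for large $n$.

Let $X=\sum_iX^i$. On $\Omega_n$ we have $X_{\sigma_n}\geqslant n/2-V$, so (L3) gives
\begin{equation}\label{Gain}
n^p\,\Pb_w(\Omega_n)\lesssim\E_w(X^*)^p+\Pb_w(E).
\end{equation}

\subsection{The upper inequality}
Assume (i). The $U^i$ live on disjoint intervals, so
\[
S(X)\leqslant\Big(\sum_i[U^i]_\infty\Big)^{1/2}+V .
\]
Minkowski's inequality in $L^q(w)$, (L2) and (L3) give $\E_wS(X)^p\lesssim n^{p/2}\Pb_w(E)$. By (i) and \eqref{Gain}, $\Pb_w(\Omega_n)\lesssim n^{-p/2}\Pb_w(E)$, which is enough.

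\subsection{Steering}
For the other two cases we choose signs that keep the sum bounded. Let $B^i$ be continuous martingales living on $(\sigma_{i-1},\sigma_i]$ with $|B^i|\leqslant\frac12$. Define
\[
Z=\sum_{i=1}^n(\varepsilon_iU^i+B^i)
\]
by induction, with $\varepsilon_i=-1$ if $\sigma_{i-1}<\infty$ and $Z_{\sigma_{i-1}}\geqslant0$, and $\varepsilon_i=1$ otherwise. The sign $\varepsilon_i$ is $\F_{\sigma_{i-1}}$-measurable.

If $|z|\leqslant3$ and $\frac12\leqslant u\leqslant2$, then $\big||z|-u\big|\leqslant\frac52$. By (L1) and induction, $|Z_{\sigma_i}|\leqslant3$ on $\{\sigma_i<\infty\}$. Hence $Z^*\leqslant6\chi_E$. The local martingale $\hat X=\sum_i(\varepsilon_iX^i+B^i)$ therefore satisfies $\hat X^*\leqslant6\chi_E+V$, and
\begin{equation}\label{Steer}
\E_w(\hat X^*)^p\lesssim\Pb_w(E).
\end{equation}

Assume (ii) and take $B^i=0$. Then $X=\int h\,\dd\hat X$, where $h=\varepsilon_i$ on $(\sigma_{i-1},\sigma_i]$ and $h=1$ elsewhere. Now (ii), \eqref{Steer} and \eqref{Gain} give $\Pb_w(\Omega_n)\lesssim n^{-p}\Pb_w(E)$.

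\subsection{The lower inequality}
Assume (v) and let $\beta$ be a Brownian motion. We use $\beta$ to add quadratic variation in a short window at the beginning of each step. For $\theta=n^{-1/4}$ and $\delta>0$ put
\[
\beta^i=\theta\delta^{-1/2}\big(\beta^{\sigma_{i-1}+\delta}-\beta^{\sigma_{i-1}}\big).
\]
Let $B^i$ be $\beta^i$ stopped at $\sigma_i$ or when $|\beta^i|$ reaches $\frac12$, whichever comes first.

The event $E_i=\{(\beta^i)^*\geqslant\frac12\}$ belongs to $\F_{\sigma_{i-1}+\delta}$ and is contained in $E$. The Gaussian tail bound gives $\Pb(E_i\,|\,\F_{\sigma_{i-1}})\leqslant2e^{-\sqrt n/8}$. Therefore
\[
\Pb_w(E_i)\leqslant2e^{-\sqrt n/8}\,\Pb_w(E)+\E|w_{\sigma_{i-1}+\delta}-w_{\sigma_{i-1}}| ,
\]
and the last term tends to $0$ with $\delta$.

Let $\Omega_{n,\delta}$ be the part of $\Omega_n\setminus\bigcup_iE_i$ on which, for every $i$, we have $\sigma_i>\sigma_{i-1}+\delta$ and $[X^i]_{\sigma_{i-1}+\delta}\leqslant\theta^2/4$. By right continuity,
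\[
\liminf_{\delta\to0}\Pb_w(\Omega_{n,\delta})\geqslant\Pb_w(\Omega_n)-2ne^{-\sqrt n/8}\,\Pb_w(E).
\]
On $\Omega_{n,\delta}$ we have $[B^i]_{\sigma_{i-1}+\delta}=\theta^2$. By the triangle inequality for brackets, $[\hat X]$ grows by at least $(\theta-\theta/2)^2$ in each of the $n$ windows. So $S(\hat X)^2\geqslant\sqrt n/4$ on this event. From (v) and \eqref{Steer} we get $\Pb_w(\Omega_{n,\delta})\lesssim n^{-p/4}\Pb_w(E)$, uniformly in $\delta$. It follows that
\[
\Pb_w(\Omega_n)\lesssim\big(n^{-p/4}+ne^{-\sqrt n/8}\big)\Pb_w(E),
\]
and Proposition \ref{PropLadder} is proved.

\section{Necessity of the Conditions}\label{SecNec}

We now prove (iv) by constructing four ladders. The first construction fixes a constant $\kappa\geqslant4^q$ depending only on $p$, and $n$ is then given by Proposition \ref{PropLadder}. In the other three, $U^i$ is increasing and bounded by $2$. Then $[U^i]_\infty\leqslant4$ and (L2) is automatic.

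\subsection{The $A_\infty$ condition}
Given a stopping time $\tau$, let $\sigma_0=\tau$ and
\[
\sigma_i=\inf\{t>\sigma_{i-1}:w_t>2w_{\sigma_{i-1}}\}.
\]
Since $w_{\sigma_i}\geqslant2w_{\sigma_{i-1}}$ on $\{\sigma_i<\infty\}$, we have $\Pb(\sigma_i<\infty\,|\,\F_{\sigma_{i-1}})\leqslant\frac12$. Take $V^i=0$ and
\[
U^i_t=\Pb(\sigma_i<\infty\,|\,\F_t)-\Pb(\sigma_i<\infty\,|\,\F_{t\wedge\sigma_{i-1}}).
\]
This is a martingale living on $(\sigma_{i-1},\sigma_i]$. It is bounded by $1$, its jumps are bounded by $1$, and it satisfies (L1).

For (L2), let $\lambda>0$ and $\rho=\inf\{t:[U^i]_t>\lambda\}$. On $\{\rho<\sigma_i\}$ we have $w_\rho\leqslant2w_{\sigma_{i-1}}$. By \eqref{Bayes},
\[
\Pb_w([U^i]_{\sigma_i-}>\lambda\,|\,\F_{\sigma_{i-1}})
\leqslant\Pb_w(\rho<\sigma_i\,|\,\F_{\sigma_{i-1}})
\leqslant2\,\Pb([U^i]_\infty>\lambda\,|\,\F_{\sigma_{i-1}}).
\]
Integrate in $\lambda$ and apply the unweighted Burkholder--Davis--Gundy inequality in $L^{2q}$, conditionally on $\F_{\sigma_{i-1}}$, to the bounded martingale $U^i$. Since $[U^i]_\infty\leqslant1+[U^i]_{\sigma_i-}$, we obtain (L2) with a constant depending only on $p$. We choose $\kappa$ accordingly.

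On $\{\tau<\infty\}$ we have $\sup_{t\geqslant\tau}w_t\leqslant2\sum_jw_{\sigma_j}\chi_{\{\sigma_j<\infty\}}$. By \eqref{Bayes} and \eqref{Sum},
\[
\E\Big(\sup_{t\geqslant\tau}w_t\,\Big|\,\F_\tau\Big)\leqslant2w_\tau\sum_{j\geqslant0}\Pb_w(\sigma_j<\infty\,|\,\F_\tau)\leqslant4n\,w_\tau .
\]
Thus $[w]_{A_\infty}\leqslant4n$.

\subsection{The exceptional set}
Let $K_0=n^{\max\{1,p\}}$. Call a predictable time $T>0$ bad if there is an $\F_T$-measurable $\xi\geqslant0$ with
\[
\E(\xi\,|\,\F_{T-})=1\quad\text{and}\quad\E_w(\xi^p\,|\,\F_{T-})\leqslant1/K_0\quad\text{on }\{T<\infty\}.
\]

Let $D_0$ be the union of the graphs of finitely many bad times $T_k$. Given a stopping time $\tau$, put $\sigma_0=\tau$ and $\sigma_i=\inf\{t>\sigma_{i-1}:t\in D_0\}$. For $i\geqslant1$, the time $\sigma_i$ is the d\'ebut of a predictable set that contains its graph, so it is predictable. It is also bad. Indeed, $\{\sigma_i=T_k\}$ belongs to both $\F_{\sigma_i-}$ and $\F_{T_k-}$, and these two $\sigma$-algebras agree on this event, as do $\F_{\sigma_i}$ and $\F_{T_k}$. So the variables attached to the $T_k$ can be pasted into a variable $\xi_i$ attached to $\sigma_i$.

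Take
\[
U^i=\chi_{[\sigma_i,\infty)},\qquad V^i=\xi_i\chi_{[\sigma_i,\infty)}.
\]
Their difference is a martingale and (L1) holds. Since
\[
V^p\leqslant n^{\max\{0,p-1\}}\sum_{i=1}^n\xi_i^p\chi_{\{\sigma_i<\infty\}},
\]
the choice of $K_0$ gives (L3). By \eqref{Sum},
\[
\E_w(N^{D_0}_\infty-N^{D_0}_\tau\,|\,\F_\tau)\leqslant2n .
\]

This bound does not depend on $D_0$. Choose an increasing sequence of such sets $D_m$ for which $\E_wN^{D_m}_\infty$ tends to the supremum over all $D_0$, and let $D=\bigcup_mD_m$. By monotone convergence, $D$ is a sparse predictable set. Every bad time $T$ satisfies $T\in D$ almost surely on $\{T<\infty\}$, since otherwise adding its graph to $D_m$ would exceed the supremum for large $m$.

It follows that for every predictable $T>0$ and every bounded $\F_T$-measurable $\xi\geqslant0$,
\begin{equation}\label{OneStep}
\E(\xi\,|\,\F_{T-})^p\leqslant K_0\,\E_w(\xi^p\,|\,\F_{T-})\quad\text{on }\{T<\infty,\ T\notin D\}.
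\end{equation}
Indeed, the event where the inequality fails lies in $\F_{T-}$. The restriction of $T$ to it is bad, as we see by dividing $\xi$ by $\E(\xi\,|\,\F_{T-})$.

We record three consequences, all valid on $\{T<\infty,\ T\notin D\}$.
\begin{enumerate}[\upshape(a)]
\item If $p<1$, the choice $\xi=\chi_E$ gives the inequality required in $(J_p)$.
\item If $p=1$, take $\xi=\chi_{\{y_T>n\}}$. By \eqref{BayesPred}, $\E_w((y_T-n)^+\,|\,\F_{T-})\leqslant0$, so $y_T\leqslant n$.
\item If $p>1$, take $\xi=y_T^{p'-1}\chi_{\{y_T\leqslant m\}}$, for which $\xi y_T=\xi^p$. By \eqref{BayesPred} and monotone convergence,
\[
\E_w(y_T^{p'}\,|\,\F_{T-})\leqslant K_1:=K_0^{1/(p-1)}.
\]
\end{enumerate}

\subsection{Inaccessible jumps for $p\leqslant1$}
Let $T$ be totally inaccessible with $y_T\geqslant c$ on $\{T<\infty\}$. Here $c=n$ if $p=1$, and $c>0$ is arbitrary if $p<1$. We claim that $T=\infty$ almost surely.

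The compensator $A$ of $\chi_{[T,\infty)}$ is continuous. For $\varepsilon>0$ let $\sigma_0=\inf\{t:A_t>0\}$ and $\sigma_i=\inf\{t:A_t\geqslant i\varepsilon\}$ for $1\leqslant i\leqslant n$. Put
\[
U^i=\varepsilon^{-1}(A^{\sigma_i}-A^{\sigma_{i-1}}),\qquad
V^i_t=\varepsilon^{-1}\chi_{\{\sigma_{i-1}<T\leqslant\sigma_i\wedge t\}}.
\]
Then $U^i-V^i$ is a martingale and (L1) holds. By \eqref{Comp},
\[
c\,\Pb_w(\sigma_0<T\leqslant\sigma_n,\ T<\infty\,|\,\F_{\sigma_0})\leqslant\E_w(A_{\sigma_n}-A_{\sigma_0}\,|\,\F_{\sigma_0})\leqslant n\varepsilon .
\]
Hence $\E_w(V^p\,|\,\F_{\sigma_0})\leqslant n\varepsilon^{1-p}/c$, and (L3) holds for all small $\varepsilon$. Proposition \ref{PropLadder} yields
\[
\Pb_w(A_\infty>n\varepsilon)\leqslant\Pb_w(\sigma_n<\infty)\leqslant\tfrac12\Pb_w(A_\infty>0).
\]
Letting $\varepsilon\to0$ we find $A_\infty=0$. So $\Pb(T<\infty)=\E A_\infty=0$, as claimed.

The restriction of any totally inaccessible time $T$ to $\{y_T\geqslant c\}$ is again totally inaccessible. For $p<1$ we let $c\to0$ and conclude that $T=\infty$. Together with (a), this is $(J_p)$. For $p=1$ we conclude that $y_T<n$ on $\{T<\infty\}$. The jumps of $w$ are exhausted by countably many predictable and totally inaccessible times, so together with (b) this gives $(J_1)$ with $K=n$.

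\subsection{Large jumps for $p>1$}
Let $c_p=p2^{p-1}$, so that
\begin{equation}\label{Elem}
(a+b)^p-a^p\leqslant c_p(a^{p-1}b+b^p)\quad\text{for }a,b\geqslant0 .
\end{equation}
Set $K=8nc_p$ and fix $R\geqslant K_1$ with $2nc_pR^{1-p}\leqslant\frac14$. For $m>K$ consider the locally bounded increasing processes
\[
\Gamma^m_t=\sum_{s\leqslant t,\ s\notin D}y_s^{p'}\chi_{\{K<y_s\leqslant m\}},\qquad
W_t=\sum_{s\leqslant t,\ s\notin D}y_s^{p'-1}\chi_{\{K<y_s\leqslant m\}}.
\]
Their jumps are related by
\begin{equation}\label{WGamma}
y\,\Delta W=(\Delta W)^p=\Delta\Gamma^m,\qquad\Delta W\leqslant K^{-1}\Delta\Gamma^m .
\end{equation}
Let $G$ be the compensator of $W$. By \eqref{Comp}, it is also the $\Pb_w$-compensator of $\Gamma^m$. It does not jump on $D$, and (c) shows that $\Delta G\leqslant K_1\leqslant R$.

Given a stopping time $\tau$, let $\sigma_0=\tau$ and $\sigma_i=\inf\{t:G_t-G_{\sigma_{i-1}}\geqslant R\}$. Put
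\[
U^i=R^{-1}(G^{\sigma_i}-G^{\sigma_{i-1}}),\qquad V^i=R^{-1}(W^{\sigma_i}-W^{\sigma_{i-1}}).
\]
Then $U^i-V^i$ is a local martingale, $0\leqslant U^i\leqslant2$, and (L1) holds.

To check (L3), take $E\in\F_{\sigma_0}$ of positive probability. Let $\Lambda$ be the process $\chi_E(W^{\sigma_n}-W^{\sigma_0})$, stopped when it first exceeds a level $k$. It is bounded. Sum \eqref{Elem} over its jumps, use \eqref{WGamma}, and then replace $\Gamma^m$ by its $\Pb_w$-compensator. Since $G_{\sigma_n}-G_{\sigma_0}\leqslant2nR$, we get
\begin{align*}
\E_w\Lambda_\infty^p
&\leqslant c_p\,\E_w\Big(\chi_E\int_{(\sigma_0,\sigma_n]}\big(K^{-1}\Lambda_{s-}^{p-1}+1\big)\,\dd G_s\Big)\\
&\leqslant2nRc_p\big(K^{-1}\E_w\Lambda_\infty^{p-1}+\Pb_w(E)\big).
\end{align*}
Write $\E_w\Lambda_\infty^p=xR^p\Pb_w(E)$. Then $\E_w\Lambda_\infty^{p-1}\leqslant(1+x)R^{p-1}\Pb_w(E)$, and our choice of $K$ and $R$ gives $x\leqslant\frac14(1+x)+\frac14$. So $x\leqslant1$, and (L3) follows as $k\to\infty$.

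By \eqref{Sum},
\[
\E_w(\Gamma^m_\infty-\Gamma^m_\tau\,|\,\F_\tau)=\E_w(G_\infty-G_\tau\,|\,\F_\tau)
\leqslant2R\sum_{j\geqslant0}\Pb_w(\sigma_j<\infty\,|\,\F_\tau)\leqslant4nR .
\]
Letting $m\to\infty$ shows that $\Gamma$ is Carleson. This is $(J_p)$, and the proof of (iv) is complete.

\section{Sufficiency of the Conditions}\label{SecSuff}

Here we assume (iv) and prove (iii). Norms are taken in $L^p(w)$. Implicit constants depend only on $p$, $[w]_{A_\infty}$ and the constants in $(J_p)$. In particular they do not depend on the dimension of the range, so by projection and monotone convergence we may assume that $X$ takes values in $\mathbb{R}^d$.

\subsection{Two classical lemmas}
The first lemma is a form of Fefferman's inequality, see \cite{DM}. The second is the good-$\lambda$ principle of \cite{BG,Bur}. We include their short proofs.

\begin{lemma}\label{LemFef}
Let $A$ be an increasing process.
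\begin{enumerate}[\upshape(a)]
\item If $\E(A_\infty-A_{T-}\,|\,\F_T)\leqslant c$ for all stopping times $T$, then $A$ is Carleson with constant $c[w]_{A_\infty}$.
\item If $A$ is Carleson with constant $c$, and $Y\geqslant0$ is adapted and c\`adl\`ag, then $\E_w\int Y_{s-}\,\dd A_s\leqslant c\,\E_wY^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
With the convention $Y^*_{0-}=A_{0-}=0$, Fubini's theorem gives
\[
\int Y_s\,\dd A_s\leqslant\int_{[0,\infty)}(A_\infty-A_{u-})\,\dd Y^*_u,\qquad
\int Y_{s-}\,\dd A_s\leqslant\int_{[0,\infty)}(A_\infty-A_u)\,\dd Y^*_u .
\]
Taking the optional projection under $\Pb_w$ in the second inequality proves (b). For (a), take it under $\Pb$ in the first, with $Y_s=\chi_E\chi_{\{s\geqslant\tau\}}w_s$ and $E\in\F_\tau$. This gives
\[
\E_w\big(\chi_E(A_\infty-A_\tau)\big)\leqslant\E\int Y_s\,\dd A_s\leqslant c\,\E Y^*\leqslant c[w]_{A_\infty}\Pb_w(E).\qedhere
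\]
\end{proof}

\begin{lemma}\label{LemGood}
Let $A$ be an increasing process and $b$ a random variable with $\sup_t\Delta A_t\leqslant b$. Suppose that for all stopping times $\tau$ and all $\delta>0$,
\[
\E_w\big((A_\infty-A_\tau)\chi_{\{b\leqslant\delta\}}\,\big|\,\F_\tau\big)\leqslant c\delta .
\]
Then $\|A_\infty\|\leqslant C(p,c)\|b\|$.
\end{lemma}

\begin{proof}
Let $\lambda>0$, $0<\varepsilon\leqslant1$ and $\tau=\inf\{t:A_t>\lambda\}$. On the event $\{A_\infty>3\lambda,\ b\leqslant\varepsilon\lambda\}$ we have $\tau<\infty$ and $A_\tau\leqslant2\lambda$. By Chebyshev's inequality,
\[
\Pb_w(A_\infty>3\lambda,\ b\leqslant\varepsilon\lambda)\leqslant c\varepsilon\,\Pb_w(A_\infty>\lambda).
\]
The same holds for $A_\infty\wedge m$. Integration against $\dd\lambda^p$ gives
\[
(3^{-p}-c\varepsilon)\,\E_w(A_\infty\wedge m)^p\leqslant\varepsilon^{-p}\E_wb^p .
\]
Take $\varepsilon$ small and let $m\to\infty$.
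\end{proof}

\subsection{Predictably bounded jumps}
This step uses only the $A_\infty$ condition.

\begin{lemma}\label{LemSmall}
Let $M$ be a local martingale with $|\Delta M_t|\leqslant\Theta_{t-}$, where $\Theta$ is an increasing process. Then
\[
\|M^*\|\lesssim\|S(M)\|+\|\Theta_\infty\|\quad\text{and}\quad\|S(M)\|\lesssim\|M^*\|+\|\Theta_\infty\| .
\]
\end{lemma}

\begin{proof}
For $\delta>0$ let $\sigma=\inf\{t:[M]_t^{1/2}+\Theta_t>\delta\}$ and $N=M^\sigma$. Then $|\Delta N|\leqslant\delta$ and $[N]_\infty\leqslant2\delta^2$. By Doob's $L^2$ inequality,
\[
\E(N^*_\infty-N^*_{T-}\,|\,\F_T)\leqslant\delta+\E\Big(\sup_{t\geqslant T}|N_t-N_T|\,\Big|\,\F_T\Big)\leqslant4\delta .
\]
By Lemma \ref{LemFef}(a), the process $N^*_t$ is Carleson with constant $4\delta[w]_{A_\infty}$. Let $b=S(M)+\Theta_\infty$. On $\{b\leqslant\delta\}$ we have $N=M$. So Lemma \ref{LemGood} applies to $A_t=M^*_t$ and gives the first estimate.

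For the second, let $\sigma=\inf\{t:M^*_t+\Theta_t>\delta\}$ and $N=M^\sigma$. Now $|\Delta N|\leqslant\delta$ and $|N|\leqslant2\delta$, so $\E([N]_\infty-[N]_{T-}\,|\,\F_T)\leqslant5\delta^2$. Consequently
\[
\E\big([N]_\infty^{1/2}-[N]_{T-}^{1/2}\,\big|\,\F_T\big)\leqslant4\delta .
\]
We conclude in the same way with $A=[M]^{1/2}$ and $b=M^*+\Theta_\infty$.
\end{proof}

\subsection{Decomposition}
Let $X$ be a local martingale and $J_t=\sup_{s\leqslant t}|\Delta X_s|$. Note that
\begin{equation}\label{Jbound}
J_\infty\leqslant\min\{S(X),2X^*\}.
\end{equation}
We write $\Var$ for total variation on $[0,\infty)$.

We first remove the exceptional times. As $D$ is predictable,
\[
X^D_t=\int_0^t\chi_D\,\dd X=\sum_{s\leqslant t,\ s\in D}\Delta X_s
\]
is a local martingale. Let $A$ be its variation process. On $\{J_\infty\leqslant\delta\}$ we have $A_\infty-A_\tau\leqslant\delta(N^D_\infty-N^D_\tau)$. Since $D$ is sparse, Lemma \ref{LemGood} with $b=J_\infty$ gives
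\begin{equation}\label{XD}
\|\Var X^D\|\lesssim\|J_\infty\| .
\end{equation}

To the remainder we apply the decomposition of Davis. Put
\[
Z_t=\sum_{s\leqslant t,\ s\notin D}\Delta X_s\,\chi_{\{|\Delta X_s|>2J_{s-}\}},\qquad V_t=\sum_{s\leqslant t}|\Delta Z_s| .
\]
At a jump time of $Z$ we have $|\Delta Z_s|=J_s>2J_{s-}$. Therefore
\begin{equation}\label{Vbound}
V_t\leqslant2J_t,\qquad\sum_s(\Delta V_s)^p\leqslant(1-2^{-p})^{-1}J_\infty^p .
\end{equation}
In particular $V$ is locally integrable. Let $\tilde Z$ and $\tilde V$ be the compensators of $Z$ and $V$, so that $\Var\tilde Z\leqslant\tilde V_\infty$. Write
\[
X=M+R,\qquad R=X^D+Z-\tilde Z .
\]
The jumps of $X-X^D-Z$ are bounded by $2J_-$. The local martingale $M$ has the same jumps at totally inaccessible times. At a predictable time $T$, its jump is that of $X-X^D-Z$ minus its conditional expectation given $\F_{T-}$. Hence $|\Delta M|\leqslant4J_-$.

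We show below that
\begin{equation}\label{Key}
\|\tilde V_\infty\|\lesssim\|J_\infty\| .
\end{equation}
Granting this, \eqref{XD} and \eqref{Vbound} give $\|\Var R\|\lesssim\|J_\infty\|$. Both $R^*$ and $S(R)$ are at most $\Var R$. By Lemma \ref{LemSmall} with $\Theta=4J$,
\[
\|X^*\|\lesssim\|M^*\|+\|J_\infty\|\lesssim\|S(M)\|+\|J_\infty\|\lesssim\|S(X)\|+\|J_\infty\| ,
\]
and in the same way $\|S(X)\|\lesssim\|X^*\|+\|J_\infty\|$. In view of \eqref{Jbound}, this proves (iii).

\subsection{The compensator of the large jumps}
It remains to prove \eqref{Key}. Recall that $V$ does not jump on $D$.

If $p=1$, then \eqref{Comp} and $(J_1)$ give
\[
\E_w\tilde V_\infty=\E_w\int y\,\dd V\leqslant K\E_wV_\infty\leqslant2K\E_wJ_\infty .
\]

If $p>1$, let $g\geqslant0$ be bounded and $g_t=\E_w(g\,|\,\F_t)$. Since $\tilde V$ is predictable, \eqref{Comp} and H\"older's inequality give
\begin{align*}
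\E_w(g\tilde V_\infty)&=\E_w\int g_{s-}\,\dd\tilde V_s=\E_w\int g_{s-}y_s\,\dd V_s\\
&\leqslant K\E_w(g^*V_\infty)+\Big(\E_w\sum_s(\Delta V_s)^p\Big)^{1/p}\Big(\E_w\int g_{s-}^{p'}\,\dd\Gamma_s\Big)^{1/p'}.
\end{align*}
By Lemma \ref{LemFef}(b) and \eqref{Vbound}, the right hand side is at most a multiple of $\|J_\infty\|\,\|g^*\|_{L^{p'}(w)}$. Doob's inequality under $\Pb_w$ and duality yield \eqref{Key}.

If $p<1$, there are no totally inaccessible jumps. So the jumps of $V$ are exhausted by predictable times $T_k>0$ with disjoint graphs, and
\[
\tilde V_\infty=\sum_k\E(\Delta V_{T_k}\,|\,\F_{T_k-})\chi_{\{T_k<\infty\}} .
\]
The $k$-th term vanishes on $\{T_k\in D\}$. For $T=T_k$ and $\xi=\Delta V_T$, subadditivity of $x\mapsto x^p$ and $(J_p)$ give, on $\{T<\infty,\ T\notin D\}$,
\[
\E(\xi\,|\,\F_{T-})^p\leqslant\sum_{j\in\mathbb{Z}}2^{(j+1)p}\,\Pb(2^j\leqslant\xi<2^{j+1}\,|\,\F_{T-})^p\leqslant2^pK\,\E_w(\xi^p\,|\,\F_{T-}).
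\]
Using subadditivity once more, and then \eqref{Vbound},
\[
\E_w\tilde V_\infty^p\leqslant2^pK\,\E_w\sum_s(\Delta V_s)^p\lesssim\E_wJ_\infty^p .
\]
This proves \eqref{Key}, and with it Theorems \ref{ThmMain} and \ref{ThmLower}.

\section{Consequences and Examples}

For Corollary \ref{CorExtra} we check that $(J_p)$ implies $(J_r)$ when $p<r$, with the same $K$ and $D$. If $r<1$, this holds because probabilities are at most $1$. For the same reason, $(J_p)$ with $p<1$ gives $\Pb(E\,|\,\F_{T-})\leqslant K\Pb_w(E\,|\,\F_{T-})$ outside $D$. Taking $E=\{y_T>K\}$ and using \eqref{BayesPred}, we obtain $(J_1)$. Under $(J_1)$ the process $\Gamma$ vanishes, so $(J_r)$ holds for all $r>1$. Finally, if $1<p<r$, then $y^{r'}\leqslant y^{p'}$ for $y>K$.

Corollary \ref{CorReg} follows because, for $x\in[0,1]$ and $p<1$, the inequality $x^p\leqslant Kx$ means that $x=0$ or $x\geqslant K^{-1/(1-p)}$.

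\medskip

The exceptional set cannot be left out of Definition \ref{DefJ}. Suppose that $\F_t$ is trivial for $t<1$ and equals $\F$ for $t\geqslant1$. Then $X^*=S(X)$ for all $X$, so every weight satisfies \eqref{BDG}, with $D=\{1\}\times\Omega$. Thus no Muckenhoupt condition $A_r$ with $r<\infty$, no reverse H\"older inequality and no uniform bound on the jumps of $w$ is necessary.

\medskip

Our second example shows that the jump condition really depends on $p$. Let $T$ be exponential with parameter $1$ and let $(\F_t)$ be the augmented filtration of $\chi_{[T,\infty)}$. Take a measurable $\lambda:(0,\infty)\to(0,1]$ with $\lambda=1$ on $(1,\infty)$, and put
\[
w=\lambda(T)\exp\int_0^T(1-\lambda(s))\,\dd s .
\]
For $t<T$ we have $w_t=\exp\int_0^t(1-\lambda(s))\,\dd s\in[1,e]$. So $w$ is bounded and $[w]_{A_\infty}\leqslant e$.

The only jump of $w$ occurs at $T$, where $y_T=1/\lambda(T)$. Since $T$ is totally inaccessible, it avoids every sparse predictable set. Under $\Pb_w$ it has hazard rate $\lambda$, so the $\Pb_w$-compensator of $\Gamma$ is
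\[
\int_0^{t\wedge T}\lambda(s)^{1-p'}\chi_{\{\lambda(s)<1/K\}}\,\dd s .
\]
As $\Pb_w(T>1)\geqslant e^{-1}$, Theorem \ref{ThmMain} shows that for $p>1$,
\[
\eqref{BDG}\text{ holds}\iff\int_0^1\lambda(s)^{-1/(p-1)}\,\dd s<\infty .
\]
Let $a>0$. The set of exponents for which \eqref{BDG} holds is $(1+a,\infty)$ if $\lambda(s)=s^a$ on $(0,1]$. It is $[1+a,\infty)$ if $\lambda(s)=\big(\frac s2\log^2\frac es\big)^a$, so there is no self improvement. It is empty if $\lambda(s)=e^{-1/s}$.

In this filtration every local martingale has finite variation and jumps only at $T$. Hence $S(X)=|\Delta X_T|\leqslant2X^*$, and (v) holds for all weights and all $p$. So the Brownian motion cannot simply be dropped from Theorem \ref{ThmLower}.

\end{document}
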